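\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\dg}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost sure invariance principle at zero entropy]
{The almost sure invariance principle for smooth diffeomorphisms of zero entropy}
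\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $C^\infty$ volume-preserving diffeomorphism of a closed manifold
which has zero topological entropy and for which every smooth vector-valued
observable of zero mean satisfies the almost sure invariance principle with error
$O(n^{1/2-\delta})$. The limiting variance is positive for generic observables.
The derivative of the $n$-th iterate is at most $\exp(Cn^a)$, where $a\in(0,1)$
can be prescribed, and we show that stretched exponential growth is necessary for
such an error. The proof applies the Skorokhod embedding to a martingale indexed
by the scales of a unipotent orbit instead of time.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff sums of a chaotic map often behave like sums of independent random
variables. One of the strongest statements of this kind is the almost sure
invariance principle (ASIP): the sums can be coupled with a Brownian motion so
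that almost every pair of trajectories stays close for all time. With an error
$O(n^{1/2-\delta})$, it implies the central limit theorem (CLT), its functional
version, and the laws of the iterated logarithm of Strassen and of Chung; see
\cite{PS}.

In smooth dynamics the ASIP has been derived from hyperbolicity. Denker and
Philipp \cite{DP} treated uniformly hyperbolic systems, Melbourne and Nicol
\cite{MN} nonuniformly hyperbolic ones, and Gou\"ezel \cite{Go} systems with a
spectral gap. Buzzi, Crovisier and Sarig \cite{BCS} proved it for ergodic
measures of maximal entropy of smooth surface diffeomorphisms with positive
entropy.

Limit theorems at zero entropy have been studied in two settings. In the first,
the system is arbitrary and one special observable is built for it. Burton and
Denker \cite{BD} obtained the CLT in this way and Voln\'y \cite{Vo} obtained
invariance principles. Recently Kosloff and Voln\'y \cite{KV} found, in every
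aperiodic system, a function satisfying the ASIP with error $o(\sqrt n)$. In the
second setting, one asks for a smooth system in which \emph{all} smooth
observables obey the limit theorem. Dolgopyat, Dong, Kanigowski and N\'andori
\cite{DDKN} constructed, for each finite $r$, a $C^r$ diffeomorphism of zero
entropy with the classical CLT. Dolgopyat, Fayad and Kanigowski \cite{DFK} found
an analytic flow of zero metric entropy with this property. The preprint
\cite{GB} obtains Gaussian and Brownian limits in real-analytic dynamics of zero
topological entropy, including the CLT for a diffeomorphism.

These works leave the question whether the ASIP for smooth observables forces
positive entropy. As far as we know, no counterexample was available in any class
$C^r$. There is a real obstacle: to follow a Brownian path to within $n^\lambda$
up to time $n$, a system has to produce about $n^{1-2\lambda}$ bits of
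information. We make this precise in Theorem \ref{obs}. It shows that if the
derivatives of the iterates grow polynomially, then no Lipschitz observable
satisfies a nondegenerate ASIP with error $o(\sqrt n)$.

We answer the question in the negative. Theorem \ref{main} gives a $C^\infty$
volume-preserving diffeomorphism of zero topological entropy for which every
smooth observable of zero mean, with values in any $\R^q$, satisfies the ASIP with
error $O(n^{1/2-\delta})$. In contrast to \cite{KV}, the error is a power saving
and the result covers all smooth observables. In contrast to the distributional
limits in \cite{DDKN,DFK,GB}, the approximation is almost sure. Our example is not
analytic, so we do not recover the theorems of \cite{DFK,GB} in their regularity
class.

As in \cite{DDKN}, the map is a skew product over a torus translation with fibre
$\SL_N(\R)/\Gamma$. The proof has two parts. The first adapts the method of
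martingale approximation \cite{Gor} and Skorokhod embedding \cite{St}. At zero
entropy the past determines the present, so the usual filtration in time is
useless. We instead reveal the initial point digit by digit along a unipotent
orbit. The Birkhoff sums over all dyadic time intervals then form a single
martingale of high dimension. We embed it in a Brownian motion and complete its
quadratic variation to a deterministic matrix, and the resulting error does not
depend on the dimension. The completion device is taken from Belloni and Oliveira
\cite{BO}; see also \cite{CMU,EMZ}.

The second part constructs the cocycle. The cocycles in \cite{DDKN} are abelian,
and a $C^\infty$ abelian cocycle of zero mean over a Diophantine translation is
bounded. We construct a nonabelian $C^\infty$ cocycle whose logarithmic norm is of
exact order $n^a$, uniformly in the base point. It is a limit of coboundaries in
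the spirit of Anosov and Katok \cite{AK}. Growth obtained at one stage magnifies a
tiny perturbation at the next, as in the work of Bochi \cite{Bo} and of Wang and
You \cite{WY}. Different scales are placed in different blocks, as in Assouad's
embedding theorem \cite{As}.

Section 2 collects the required mixing and Diophantine estimates. Section 3
contains the main results. In Section 4 we prove the ASIP for a class of skew
products, and in Section 5 we show that this class is nonempty. Section 6 gives
applications. Two coupling lemmas are proved in the appendix.

Throughout, $C$ and $c$ are positive constants whose values can vary between
occurrences. They may depend on the observable, but never on time or on the point.
We write $S_nH=\sum_{i=0}^{n-1}H\circ F^i$. The operator norm of a matrix is
$\|\cdot\|$ and its Hilbert--Schmidt norm is $\|\cdot\|_{HS}$. For symmetric
matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

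\section{Preliminaries}

\begin{de}
Let $F$ preserve a probability measure $\mu$ on $M$. An observable $H:M\to\R^q$
satisfies the \emph{ASIP with covariance $\Sigma$ and error $O(r_n)$} if some
probability space carries a point $z$ of law $\mu$ and a Brownian motion $W$ with
$W(1)\sim\mathcal N(0,\Sigma)$ such that $S_nH(z)-W(n)=O(r_n)$ almost surely.
Error $o(r_n)$ is defined in the same way.
\end{de}

Let $G=\SL_N(\R)$ with $N\ge3$, and let $\Gamma$ be a cocompact lattice in $G$;
such lattices exist by \cite{Bor}. Let $Y=G/\Gamma$, with its invariant
probability measure $m$. For $g\in G$ put
\[
|g|=\log\|g\|+\log\|g^{-1}\| .
\]
This quantity is nonnegative, invariant under inversion and subadditive. We define
$C^s$ norms on $Y$ through right-invariant vector fields, so that
\begin{equation}\label{norm}
\|\varphi\circ g\|_{C^s}\le C e^{s|g|}\|\varphi\|_{C^s}.
\end{equation}
The action of $G$ on $Y$ has a strong spectral gap by property (T). The next
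statement is therefore a special case of the theorem of Bj\"orklund, Einsiedler
and Gorodnik.

\begin{prop}[{\cite[Theorem 1.1]{BEG}}]\label{mix}
There are $s\in\N$ and $\eta_0\in(0,1)$ such that for $2\le k\le4$, all
$\varphi_i\in C^\infty(Y)$ and all $g_i\in G$,
\[
\Big|\int\prod_{i=1}^k\varphi_i(g_iy)\rmd m(y)-\prod_{i=1}^k m(\varphi_i)\Big|
\le C\exp\Big(-\eta_0\min_{i\ne j}|g_ig_j^{-1}|\Big)\prod_{i=1}^k\|\varphi_i\|_{C^s}.
\]
\end{prop}

The following consequence uses the clustering argument of \cite{BG}.

\begin{lem}\label{four}
There is $\eta_1>0$ with the following property. Let
$\varphi_1,\dots,\varphi_4\in C^\infty(Y)$ have zero mean, and put
$U_i=\varphi_i\circ g_i$ and $d_{ij}=|g_ig_j^{-1}|$. Then
\[
|\Cov_m(U_1U_2,U_3U_4)|\le
C\big(e^{-\eta_1(d_{13}+d_{24})}+e^{-\eta_1(d_{14}+d_{23})}\big)
\prod_{i=1}^4\|\varphi_i\|_{C^s}.
\]
\end{lem}

\begin{proof}
Normalize $\|\varphi_i\|_{C^s}=1$. The covariance equals
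\[
m(U_1U_3)\,m(U_2U_4)+m(U_1U_4)\,m(U_2U_3)+\kappa_4,
\]
where $\kappa_4$ is the joint cumulant. Proposition \ref{mix} bounds the first two
terms. It remains to show that $|\kappa_4|\le Ce^{-cd}$, where $d=\max d_{ij}$. We
may assume $d>0$.

Fix $K>2$ with $\eta_0K\ge4s+1$. One of the seven intervals $(dK^{-l-1},dK^{-l})$,
$0\le l\le6$, contains none of the six numbers $d_{ij}$. Call it $(r,Kr)$. Then
$d_{ij}\le r$ defines an equivalence relation on $\{1,2,3,4\}$ with at least two
classes, and $d_{ij}\ge Kr$ across classes.

By \eqref{norm}, a product of $l$ variables from the class of $i$ has the form
$\varphi\circ g_i$ with $\|\varphi\|_{C^s}\le Ce^{lsr}$. By Proposition \ref{mix},
the mean of the product of any subfamily of the $U_i$ therefore factorizes over
the classes, up to an error $Ce^{4sr-\eta_0Kr}\le Ce^{-r}$. The cumulant is a
polynomial in these means, and it vanishes when they factorize exactly. Hence
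$|\kappa_4|\le Ce^{-r}$, and $r\ge dK^{-7}$.
\end{proof}

The base of our skew product is the translation of $\T^2=\R^2/\Z^2$ by
\[
\omega=\sqrt2\,(1,\gamma),\qquad \gamma=\frac{\sqrt5-1}{2}.
\]

\begin{lem}\label{rot}
Let $v:\T^2\to\R$ have zero mean. If $v$ is $C^6$, then the sums
$\sum_{i<n}v(x+i\omega)$ are bounded by $C\|v\|_{C^6}$. If $v$ is H\"older with
exponent $\alpha$, then they are $O(n^{1-\alpha/(6+\alpha)})$, uniformly in $x$.
\end{lem}

\begin{proof}
For $k\in\Z^2\setminus\{0\}$ and the integer $l$ nearest to $k\cdot\omega$, the
number $k\cdot\omega-l$ is a nonzero algebraic integer of
$\mathbb Q(\sqrt2,\sqrt5)$. Its conjugates are $O(|k|)$, so
$|k\cdot\omega-l|\ge c|k|^{-3}$. The first claim follows by summing the Fourier
series. For the second, mollify $v$ at scale $r$. This gives the bound
$C(nr^\alpha+r^{-6})$, and we take $r=n^{-1/(6+\alpha)}$.
\end{proof}

\section{Skew products of zero entropy}

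\subsection{Admissible cocycles}
Given a $C^\infty$ map $g:\T^2\to G$, let
\begin{equation}\label{skew}
M=\T^2\times Y,\qquad \mu=\Leb\times m,\qquad F(x,y)=(x+\omega,\,g(x)y).
\end{equation}
Then $F$ is a $C^\infty$ diffeomorphism preserving $\mu$. For $n\in\Z$ we have
$F^n(x,y)=(x+n\omega,g_n(x)y)$, where $g_n(x)=g(x+(n-1)\omega)\cdots g(x)$ for
$n\ge1$. In particular $g_i(x)g_j(x)^{-1}=g_{i-j}(x+j\omega)$.

\begin{de}\label{adm}
Let $a\in(0,1)$. The map $g$ is \emph{$a$-admissible} if there are $C,c,b>0$ and
a matrix $X$ of rank one with $X^2=0$ such that, for all $x\in\T^2$, $n\ge1$ and
$\ell\in\R$,
\begin{itemize}
\item[(A1)] $cn^a-C\le|g_n(x)|\le Cn^a$;
\item[(A2)] $\#\{1\le i\le n:\ |\chi_i(x)-\ell|\le1\}\le Cn^{1-b}$, where
\[
\chi_i(x)=\log_2\|g_i(x)Xg_i(x)^{-1}\|.
\]
\end{itemize}
\end{de}

The number $2^{-\chi_i}$ is the scale along the orbits of $\exp(tX)$ on which
$H\circ F^i$ varies. Condition (A2) says that few times share the same scale.

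By the product rule, a derivative of $g_n$ is a sum of $n$ terms, each of norm at
most $\exp(Cn^a)$ by (A1). Consequently
\begin{equation}\label{der}
\|DF^n\|_\infty\le \exp(Cn^a)\qquad (n\ge1).
\end{equation}

\begin{thm}\label{crit}
Let $g$ be $a$-admissible. There is $\delta>0$ such that, for every $q\ge1$ and
every $H\in C^\infty(M,\R^q)$ with $\int H\rmd\mu=0$, the limit
\[
\Sigma(H)=\lim_{n\to\infty}\frac1n\int S_nH\,(S_nH)\tr\rmd\mu
\]
exists, and $H$ satisfies the ASIP with covariance $\Sigma(H)$ and error
$O(n^{1/2-\delta})$. For $q=1$, the observables with $\Sigma(H)=0$ form a proper
closed subspace of the space of smooth functions of zero mean.
\end{thm}

\begin{thm}\label{exist}
For every $a\in(0,1)$ there are $N\ge3$ and an $a$-admissible map
$g:\T^2\to\SL_N(\R)$. It can be chosen so that $F$ is the time-one map of a
$C^\infty$ flow preserving $\mu$.
\end{thm}

Theorem \ref{crit} is proved in Section 4 and Theorem \ref{exist} in Section 5.
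Together they give our main result.

\begin{thm}\label{main}
For every $a\in(0,1)$ there are a closed connected manifold $M$, a smooth positive
probability measure $\mu$, a $C^\infty$ diffeomorphism $F$ of $M$ preserving
$\mu$, and $\delta>0$, with the following properties.
\begin{itemize}
\item[(a)] $\|DF^n\|_\infty\le\exp(Cn^a)$ for $n\ge1$, and $F$ has zero
topological entropy.
\item[(b)] Every $H\in C^\infty(M,\R^q)$ of zero mean satisfies the ASIP with
error $O(n^{1/2-\delta})$.
\item[(c)] The variance is positive for an open and dense set of smooth real
observables of zero mean.
\end{itemize}
\end{thm}

\begin{proof}
Take the map \eqref{skew} with $g$ from Theorem \ref{exist}. Parts (b) and (c)
follow from Theorem \ref{crit}. Part (a) follows from \eqref{der} and the standard
bound
$h_{\rm top}(F)\le\dim M\cdot\lim_n n^{-1}\log\|DF^n\|_\infty$.
\end{proof}

\subsection{Necessity of stretched exponential growth}
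The bound in Theorem \ref{main}(a) cannot be replaced by $\exp(n^{o(1)})$.

\begin{thm}\label{obs}
Let $F$ be a $C^1$ map of a closed manifold preserving a probability measure, and
put $\mathcal L_n=\max_{0\le k\le n}\|DF^k\|_\infty$. Suppose that a Lipschitz
real observable $H$ satisfies the ASIP with variance $\sigma^2>0$.
\begin{itemize}
\item[(a)] If the error is $O(n^\lambda)$ with $0\le\lambda<1/2$, then
$\log\mathcal L_n\ge cn^{1-2\lambda}$ for all large $n$.
\item[(b)] If the error is $o(\sqrt n)$, then $\log\mathcal L_n/\log n\to\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Let $d$ be the dimension. Cover the manifold by at most $C(n\mathcal L_n)^d$ balls
of radius $(n\mathcal L_n)^{-1}$. On each ball, every $S_kH$ with $k\le n$ varies
by at most a constant. So there is a family of at most $C(n\mathcal L_n)^d$
deterministic sequences such that $(S_kH)_{k\le n}$ is always within a constant of
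one of them.

(a) There is $K$ such that for every $n$, with probability at least $1/2$, the
sequence $(W(k))_{k\le n}$ is within $Kn^\lambda$ of a member of the family. Let
$h=\lceil(4Kn^\lambda/\sigma)^2\rceil$. Closeness to a given member confines each
of $\lfloor n/h\rfloor$ independent $\mathcal N(0,\sigma^2h)$ increments to a given
interval of length $4Kn^\lambda$. Each of these events has probability at most
$1/2$. Thus $1/2\le C(n\mathcal L_n)^d\,2^{-\lfloor n/h\rfloor}$, which gives (a).

(b) Fix a small $\eps>0$. There is $k_0$ such that for every $n$, with probability
at least $1/2$, some member of the family is within $\eps\sqrt k$ of $W(k)$ for all
$k_0\le k\le n$. For a given member, this confines $W(2^j)-W(2^{j-1})$ to an
interval of length $4\eps2^{j/2}$ whenever $2k_0\le2^j\le n$. Each of these events
has probability at most $3\eps/\sigma$. Hence
\[
\liminf_{n\to\infty}\frac{\log\mathcal L_n}{\log n}
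\ge\frac1d\log_2\frac{\sigma}{3\eps}-1 .
\]
Now let $\eps\to0$.
\end{proof}

\begin{rem}
(1) Part (b) applies to torus translations and to unipotent translations of
compact homogeneous spaces. For such systems the function of \cite{KV} cannot be
taken Lipschitz.

(2) Part (a) shows that $\delta\le a/2$ in Theorem \ref{main}. Our value of
$\delta$ is small and depends on the mixing exponent in Proposition \ref{mix}. We
do not know whether $\delta$ can be close to $1/2$ at zero entropy, or whether
there is a real-analytic example.
\end{rem}

\section{Proof of Theorem \ref{crit}}

The function $\bar H(x)=\int H(x,y)\rmd m(y)$ is smooth and has zero mean, so its
Birkhoff sums are bounded by Lemma \ref{rot}. After subtracting it, we may assume
that $H(x,\cdot)$ has zero mean for every $x$. Put
\[
H_i=H(x+i\omega,\cdot),\qquad \xi_i=H_i(g_i(x)y),\qquad S_I=\sum_{i\in I}\xi_i .
\]
Since $S_nH-S_{[1,n]}$ is bounded, it is enough to approximate $S_{[1,n]}$. All
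estimates below are uniform in $x$, and no exponent depends on $H$. Estimates for
vectors and matrices are meant entry by entry.

A \emph{dyadic interval} is a set $[2^lk,2^l(k+1))\cap\Z$ with $l\ge0$ and
$k\ge1$. Two dyadic intervals are nested or disjoint. An integer $i\ge1$ belongs
to at most $\log_2(2i)$ of them, and each of these has minimum at least $i/2$. The
set $[1,n]\cap\Z$ is a disjoint union of at most $2\log_2(2n)$ dyadic intervals.

\subsection{Covariances}
For $k\in\Z$ let $c_k(x)=\int H(x,y)H(F^k(x,y))\tr\rmd m(y)$. Then
$\int\xi_i\xi_j\tr\rmd m=c_{j-i}(x+i\omega)$. Proposition \ref{mix} and (A1) give
\begin{equation}\label{ck}
|c_k(x)|\le Ce^{-c|k|^a}\|H\|_{C^s}^2 .
\end{equation}
Define $v=\sum_{k\in\Z}c_k$ and $\Sigma=\int v\rmd x$.

\begin{lem}\label{cov}
After decreasing $b$ in \textup{(A2)}, we have for all dyadic intervals $I,J$
\[
\Big|\int S_IS_J\tr\rmd m-|I\cap J|\,\Sigma\Big|^2
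\le C\sum_{i\in I,\,j\in J}(1+|i-j|)^{-b}.
\]
Moreover $\Sigma=\Sigma(H)$, and the last assertion of Theorem \ref{crit} holds.
\end{lem}

\begin{proof}
By \eqref{der} and the identity $c_{-k}(x)=c_k(x-k\omega)\tr$, the Lipschitz
constant of $c_k$ is at most $Ce^{C|k|^a}$. Interpolating with \eqref{ck}, we find
$\alpha>0$ such that
\[
|c_k(x)-c_k(x')|\le Ce^{-c|k|^a}|x-x'|^\alpha .
\]
So $v$ is H\"older. We decrease $b$ so that $b\le\alpha/(6+\alpha)$.

Let $I,J$ be any intervals of integers. The set $\{i\in I:i+k\in J\}$ differs from
$I\cap J$ by at most $2|k|$ elements. By \eqref{ck} and Lemma \ref{rot},
\[
\int S_IS_J\tr\rmd m=\sum_{i\in I\cap J}v(x+i\omega)+O(1)
=|I\cap J|\,\Sigma+O\big(1+|I\cap J|^{1-b}\big).
\]
This identifies $\Sigma$ with $\Sigma(H)$. It also proves the inequality when
$I\subset J$, because the sum on its right side is then at least $|I|^{2-b}$. The
case $J\subset I$ is symmetric. If $I$ and $J$ are disjoint and at distance $r$,
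then the covariance is at most
$C\sum_{k\ge r}ke^{-ck^a}\le C(1+r)^{-b/2}$, which is again enough.

Now let $q=1$. By \eqref{ck}, $H\mapsto\Sigma(H)$ is a continuous nonnegative
quadratic form, so its zero set is a closed subspace. To see that this subspace is
proper, take $H(x,y)=\psi(x)\varphi(y)$, where $\varphi$ is fixed with
$m(\varphi)=0$ and $m(\varphi^2)=1$. We have
\[
\Big|\int H\cdot H\circ F^k\rmd\mu\Big|\le Ce^{-c|k|^a}\int\psi^2\rmd x ,
\]
with $C$ independent of $\psi$. Given $k_0$, this integral vanishes for
$0<|k|<k_0$ if $\psi\ne0$ is supported in a sufficiently small ball. For large
$k_0$ we get $\Sigma(H)\ge\frac12\int\psi^2\rmd x>0$.
\end{proof}

\subsection{Martingale approximation}
Fix $n$ and a large integer $R$. Let $x$, $y_0$ and $t$ be independent, with laws
$\Leb$, $m$ and the uniform law on $[0,2^R)$. Put $u_t=\exp(tX)$ and $y=u_ty_0$.
Then $(x,y)$ has law $\mu$. For integers $\ell\ge-R$ define
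\[
t_\ell=2^{-\ell}\lfloor2^\ell t\rfloor,\qquad y_\ell=u_{t_\ell}y_0,\qquad
\cF_\ell=\sigma(x,y_0,t_\ell).
\]
For $\ell>-R$, let $\epsilon_\ell=-1$ if $t_\ell=t_{\ell-1}$ and $\epsilon_\ell=1$
otherwise. These are independent fair signs, independent of $\cF_{-R}$, and
$\cF_\ell$ is generated by $\cF_{\ell-1}$ and $\epsilon_\ell$.

Write $g_iXg_i^{-1}=2^{\chi_i}X_i$. The matrix $X_i$ has rank one, norm one and
square zero. Hence
\begin{equation}\label{uni}
\max(1,|r|)\le\|\exp(rX_i)\|\le1+|r|\qquad(r\in\R).
\end{equation}
Since $g_iu_t=\exp(2^{\chi_i}tX_i)g_i$, we have
\begin{equation}\label{cond}
\E(\xi_i\mid\cF_\ell)=\int_0^1H_i\big(\exp(2^{\chi_i-\ell}\theta X_i)\,g_iy_\ell\big)\rmd\theta .
\end{equation}
It follows that
\[
\E(\xi_i\mid\cF_\ell)-\E(\xi_i\mid\cF_{\ell-1})=\epsilon_\ell f_{\ell,i},
\qquad f_{\ell,i}=\varphi_{\ell,i}(g_iy_{\ell-1}),
\]
where
\[
\varphi_{\ell,i}(y')=\int_0^1\operatorname{sgn}(\theta-\tfrac12)\,
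H_i\big(\exp(r_{\ell,i}\theta X_i)y'\big)\rmd\theta,
\qquad r_{\ell,i}=2^{\chi_i-\ell+1}.
\]

Let $\E_*$ and $\Cov_*$ denote expectation and covariance given $(x,t)$. Given
$(x,t)$, each of the points $y$ and $y_\ell$ has law $m$. Therefore
\[
\Phi_{\ell,ij}:=\E_*\big(f_{\ell,i}f_{\ell,j}\tr\big)
\]
depends only on $x$.

\begin{lem}\label{mart}
There is $\eta>0$ such that, with $e_{\ell,i}=2^{-\eta|\ell-\chi_i|}$ and
$\kappa(k)=e^{-\eta|k|^a}$,
\begin{equation}\label{two}
|\Phi_{\ell,ij}|\le Ce_{\ell,i}e_{\ell,j}\,\kappa(i-j)
\end{equation}
and
\begin{multline}\label{fourth}
\big|\Cov_*\big(f_{\ell,i}f_{\ell,j}\tr,\ f_{\ell',i'}f_{\ell',j'}\tr\big)\big|\\
\le Ce_{\ell,i}e_{\ell,j}e_{\ell',i'}e_{\ell',j'}
\big[\kappa(i-i')\kappa(j-j')+\kappa(i-j')\kappa(j-i')\big].
\end{multline}
Moreover, for each fixed $i$,
\begin{equation}\label{rem}
\sup_x\ \E\Big(\Big|\xi_i-\sum_{-R<\ell\le R}\epsilon_\ell f_{\ell,i}\Big|^2\,\Big|\,x\Big)\to0
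\qquad\text{as }R\to\infty .
\end{equation}
\end{lem}

\begin{proof}
Write $r=r_{\ell,i}$. Since $H_i$ is Lipschitz and the sign function has integral
zero, $\|\varphi_{\ell,i}\|_\infty\le C\min(1,r)$. For $r\ge1$, Proposition
\ref{mix} and \eqref{uni} give
\begin{equation}\label{L2}
\|\varphi_{\ell,i}\|_{L^2}^2\le
C\int_0^1\!\!\int_0^1(1+r|\theta-\theta'|)^{-\eta_0}\rmd\theta\rmd\theta'
\le Cr^{-\eta_0}.
\end{equation}
In both cases $\|\varphi_{\ell,i}\|_{L^4}\le C2^{-\eta_0|\ell-\chi_i|/4}$.

Next we express all the variables through the same point $y$. Since
$0\le t-t_{\ell-1}<2^{1-\ell}$, we have
$g_iy_{\ell-1}=\exp(-r\theta_0X_i)g_iy$ for some $\theta_0\in[0,1)$ determined by
$t$. So $f_{\ell,i}=\tilde\varphi(g_iy)$, where
$\tilde\varphi=\varphi_{\ell,i}\circ\exp(-r\theta_0X_i)$. This function has zero
mean, and by \eqref{norm} and \eqref{uni},
\[
\|\tilde\varphi\|_{C^s}\le C(1+r)^{4s}\le C2^{4s|\ell-\chi_i|}.
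\]

Put $D=|\ell-\chi_i|+|\ell-\chi_j|+|\ell'-\chi_{i'}|+|\ell'-\chi_{j'}|$. By
H\"older's inequality, the left side of \eqref{fourth} is at most
$C2^{-\eta_0D/4}$. By Lemma \ref{four} and (A1), it is also at most
\[
C2^{4sD}\big(e^{-c(|i-i'|^a+|j-j'|^a)}+e^{-c(|i-j'|^a+|j-i'|^a)}\big).
\]
A geometric mean of these bounds, with a small weight on the second, gives
\eqref{fourth}. The proof of \eqref{two} is the same, with Proposition \ref{mix}
in place of Lemma \ref{four}.

Finally, the sum in \eqref{rem} equals
$\E(\xi_i\mid\cF_R)-\E(\xi_i\mid\cF_{-R})$. The first term differs from $\xi_i$ by
at most $C2^{\chi_i-R}$. By \eqref{cond} and the computation in \eqref{L2}, the
conditional second moment of the other term is at most $C2^{-\eta_0(\chi_i+R)}$.
For fixed $i$ the function $\chi_i$ is bounded, so \eqref{rem} follows.
\end{proof}

\subsection{The coupling}
We prove the theorem with $\delta=b/5$. Fix exponents
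\[
\tfrac12-\tfrac b4<\lambda'<\lambda<\tfrac12-\delta .
\]
Let $\cD_n$ be the family of dyadic intervals contained in $[1,n]$. For
$I\in\cD_n$ put $w_I=(\min I)^{-\lambda}$ and $f_{\ell,I}=\sum_{i\in I}f_{\ell,i}$.
Consider the vectors
\[
\mathbf f_\ell=(w_If_{\ell,I})_{I\in\cD_n},\qquad
\mathbf M=\sum_{-R<\ell\le R}\epsilon_\ell\mathbf f_\ell .
\]
Let $W$ be a Brownian motion with covariance $\Sigma$, and write
$W(I)=W(\max I)-W(\min I-1)$. The vector $(w_IW(I))_{I\in\cD_n}$ has the
covariance matrix $V$ with blocks $V_{IJ}=w_Iw_J|I\cap J|\Sigma$.

Let $T_\ell$ be independent copies of the exit time of a standard Brownian motion
from $(-1,1)$, independent of $(x,y_0,t)$. They have mean one and finite variance.
The quadratic variation of the Skorokhod embedding of $\mathbf M$ is
\[
Q=\sum_{-R<\ell\le R}T_\ell\,\mathbf f_\ell\mathbf f_\ell\tr .
\]

\medskip
\noindent{\bf Step 1. Estimate of the quadratic variation.}

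\begin{lem}\label{qv}
There is $C_1$, independent of $n$, such that $\E\|Q-V\|_{HS}^2\le C_1$ whenever
$R$ is large enough in terms of $n$.
\end{lem}

\begin{proof}
1. Put $\Phi_{\ell,IJ}=\sum_{i\in I,j\in J}\Phi_{\ell,ij}$ and
$\Lambda(i,j)=\sum_{\ell\in\Z}e_{\ell,i}e_{\ell,j}$. We decompose
$(Q-V)_{IJ}=w_Iw_J(A_1+A_2+A_3)$, where
\begin{gather*}
A_1=\sum_\ell T_\ell\big(f_{\ell,I}f_{\ell,J}\tr-\Phi_{\ell,IJ}\big),\qquad
A_2=\sum_\ell(T_\ell-1)\Phi_{\ell,IJ},\\
A_3=\sum_\ell\Phi_{\ell,IJ}-|I\cap J|\Sigma .
\end{gather*}

For $A_1$, expand the square, use $\E(T_\ell T_{\ell'})\le C$, and apply
\eqref{fourth}. The sum of $e_{\ell',i'}e_{\ell',j'}$ over $\ell'$ is bounded, and
so is the sum of the bracket in \eqref{fourth} over $i',j'$. Hence
\[
\E(|A_1|^2\mid x)\le C\sum_{i\in I,\,j\in J}\Lambda(i,j).
\]

By \eqref{two}, $|\Phi_{\ell,IJ}|$ is bounded both by $C\sum_{i\in I}e_{\ell,i}$
and by $C\sum_{j\in J}e_{\ell,j}$. Therefore
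\[
\E(|A_2|^2\mid x)\le C\sum_\ell|\Phi_{\ell,IJ}|^2\le C\sum_{i\in I,\,j\in J}\Lambda(i,j).
\]

Martingale differences are orthogonal, so \eqref{rem} shows that
$\sum_\ell\Phi_{\ell,IJ}$ tends to $\int S_IS_J\tr\rmd m$ as $R\to\infty$,
uniformly in $x$. The family $\cD_n$ is finite. For large $R$, Lemma \ref{cov}
thus gives
\[
|A_3|^2\le C\sum_{i\in I,\,j\in J}(1+|i-j|)^{-b}
\qquad\text{for all }I,J\in\cD_n .
\]

2. Let $K(i,j)=\Lambda(i,j)+(1+|i-j|)^{-b}$. By (A2) we have
$\sum_{1\le j\le k}e_{\ell,j}\le Ck^{1-b}$ for every $\ell$. Hence the symmetric
kernel $K$ satisfies
\begin{equation}\label{row}
\sum_{1\le j\le k}K(i,j)\le Ck^{1-b}\qquad\text{for all }i,k\ge1 .
\end{equation}
Now sum the estimates of part 1 over $I$ and $J$. Counting the dyadic intervals
that contain $i$ and $j$, we get
\begin{align*}
\E\big(\|Q-V\|_{HS}^2\mid x\big)
&\le C\sum_{i,j\ge1}(ij)^{-2\lambda}\log(2i)\log(2j)K(i,j)\\
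&\le C\sum_{i\ge1}i^{-2\lambda'}\sum_{j\ge i}j^{-2\lambda'}K(i,j).
\end{align*}
Split the inner sum into dyadic ranges and use \eqref{row}. Since
$2\lambda'>1-b$, the inner sum is at most $Ci^{1-b-2\lambda'}$. The outer sum then
converges because $4\lambda'>2-b$.
\end{proof}

\noindent{\bf Step 2. Coupling up to a finite time.}
Fix $\eps>0$ and choose $\Delta$ with $C_1\Delta^{-2}\le\eps$. Take $R$ so large
that Lemma \ref{qv} applies and that
\[
\PP\Big(\max_{I\in\cD_n}|\mathbf M_I-w_IS_I|>1\Big)\le\eps ,
\]
which is possible by \eqref{rem}. By Chebyshev's inequality, the event
$\Omega=\{\|Q-V\|\le\Delta\}$ has probability at least $1-\eps$.

Lemma \ref{emb} provides a Gaussian vector with covariance $V$. After enlarging
the probability space, we may write it as $(w_IW(I))_{I\in\cD_n}$. For each $u>0$,
the same lemma and a union bound show that
\[
\PP\Big(\Omega\cap\bigcup_{I\in\cD_n}
\big\{|\mathbf M_I-w_IW(I)|>u\log(1+\min I)\big\}\Big)
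\]
is at most
\[
4q\sum_{i\ge1}\log_2(2i)\exp\Big(-\frac{u^2\log^2(1+i)}{24\Delta}\Big).
\]
For large $u$, independent of $n$, this is at most $\eps$. Decomposing $[1,k]$
into dyadic intervals, we obtain a constant $C_\eps$, independent of $n$, such
that
\begin{equation}\label{fin}
\PP\big(|S_{[1,k]}-W(k)|\le C_\eps k^{1/2-\delta}\ \text{for all }k\le n\big)\ge1-3\eps .
\end{equation}

\medskip
\noindent{\bf Step 3. Coupling for all times.}
Let $\nu_1$ and $\nu_2$ be the laws of $(S_{[1,k]})_{k\ge1}$ and $(W(k))_{k\ge1}$
on the Polish space $(\R^q)^{\N}$. Step 2 gives a coupling of $\nu_1$ and $\nu_2$
for every $n$. These couplings have fixed marginals, so a subsequence converges
weakly. The events in \eqref{fin} are closed and decrease with $n$. In the limit
coupling, the bound therefore holds for all $k$ with probability at least
$1-3\eps$.

Call two sequences equivalent if their difference is $O(k^{1/2-\delta})$. This is
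a Borel equivalence relation, and $\eps$ was arbitrary. By Lemma \ref{att}, there
is a coupling of $\nu_1$ and $\nu_2$ under which the two sequences are almost
surely equivalent. Finally we adjoin the point $(x,y)$ and the whole path of $W$
by regular conditional distributions. This proves Theorem \ref{crit}. \qed

\section{Proof of Theorem \ref{exist}}

We construct finitely many smooth $\SL_2(\R)$ cocycles over the linear flow
$x\mapsto x+t\omega$, and take their direct sum. Write $\partial_\omega$ for the
derivative along this flow.

Let $k_0=(1,0)$, $k_1=(0,1)$ and $k_{n+2}=k_n-k_{n+1}$. Since $\gamma^2=1-\gamma$,
\[
k_n\cdot\omega=\sqrt2\,\gamma^n,\qquad |k_n|\le C\gamma^{-n}.
\]
Fix an integer $p$ so large that $\rho=\gamma^p$ and $\eps=60\rho^a$ satisfy
\begin{equation}\label{small}
4\pi\rho^{a/2}+2\eps\le\tfrac1{10},\qquad 2\eps\le\rho^{a/2},\qquad
2\eps+4\pi\rho^{1-a}\le\tfrac12 .
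\end{equation}

\subsection{Construction of one block}
Fix $o\in\{0,\dots,p-1\}$ and $\beta\in\{0,\frac18\}$. For $j\ge0$ define
\begin{gather*}
\vartheta_j(x)=k_{o+pj}\cdot x+\beta\in\T,\qquad
\nu_j=\partial_\omega\vartheta_j=\sqrt2\,\gamma^o\rho^j,\qquad L_j=\nu_j^{-a},\\
h_j(z)=-L_j\sin4\pi z,\qquad \hat h_j=h_j\circ\vartheta_j .
\end{gather*}
Note that $L_{j-1}=\rho^aL_j$ and that the gradient of $\vartheta_j$ is
$O(L_j^{1/a})$.

Let $\mathsf e_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$\mathsf e_-=\mathsf e_+\tr$, $u^\pm(r)=\mathrm{Id}+r\mathsf e_\pm$ and
$\dg(h)=\operatorname{diag}(e^h,e^{-h})$. Direct multiplication gives
\[
\dg(h)=u^-(b_4)\,u^+(b_3)\,u^-(b_2)\,u^+(b_1),
\]
where
\[
b_1=e^{-h}-1,\qquad b_2=1,\qquad b_3=e^h-1,\qquad b_4=-e^{-h}.
\]
For $1\le i\le4$, let $I_i\subset(0,1)$ be the closed interval with centre
$(2i-1)/8$ and radius $1/24$. Then
\begin{equation}\label{sign}
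(-1)^ih_j\ge\tfrac{\sqrt3}2L_j\qquad\text{on }I_i .
\end{equation}
Choose smooth functions $\psi_i:[0,1]\to[0,1]$ that equal $0$ to the left of $I_i$
and $1$ to the right of $I_i$. Put
\[
P(s,h)=u^-(b_4\psi_4(s))\,u^+(b_3\psi_3(s))\,u^-(b_2\psi_2(s))\,u^+(b_1\psi_1(s)).
\]
This path equals $\mathrm{Id}$ near $s=0$ and $\dg(h)$ near $s=1$, and
$\|P(s,h)\|\le Ce^{3|h|}$. When $s\in I_i$, the factors to the left of the one
containing $\psi_i$ are trivial. Therefore
\begin{equation}\label{kick}
(\partial_sP)P^{-1}=\sum_{i=1}^4b_i(h)\psi_i'(s)\,\mathsf e_{(i)},
\end{equation}
where $\mathsf e_{(i)}=\mathsf e_+$ for odd $i$ and $\mathsf e_{(i)}=\mathsf e_-$
for even $i$.

Let $D_0=\dg(\hat h_0)$. For $j\ge1$, let $s_j(x)\in[0,1)$ be the representative of
$\vartheta_{j-1}(x)$, and define
\[
z_j=\vartheta_j-\rho s_j,\qquad \Delta_j=h_j(z_j+\rho)-h_j(z_j),\qquad
D_j=P(s_j,\Delta_j)\,\dg(h_j(z_j)).
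\]
The map $D_j:\T^2\to\SL_2(\R)$ is smooth, although $s_j$ jumps. Indeed, on both
sides of the set $\{\vartheta_{j-1}=0\}$ it equals
$\dg(h_j(\vartheta_j-\rho\tilde s))$, where $\tilde s$ is the lift of
$\vartheta_{j-1}$ close to $0$. Away from this set we have
$\partial_\omega s_j=\nu_{j-1}$ and $\partial_\omega z_j=\nu_j-\rho\nu_{j-1}=0$.
Also
\begin{equation}\label{incr}
|\Delta_j|\le4\pi\rho L_j,\qquad |h_j(z_j)-\hat h_j|\le4\pi\rho L_j .
\end{equation}
Finally, put
\[
B_j=D_0D_1\cdots D_j,\qquad E_j=B_j\,\dg(-\hat h_j),\qquad
A_j=(\partial_\omega B_j)B_j^{-1}.
\]

\begin{lem}\label{smooth}
For every $r\ge0$ and all sufficiently large $j$,
\[
\|E_j^{\pm1}\|_{C^r}\le e^{\eps L_j},\qquad \|A_{j+1}-A_j\|_{C^r}\le e^{-L_j}.
\]
\end{lem}

\begin{proof}
The matrix $E_j$ is the product of $D_0,\dots,D_{j-1}$ and of
$P(s_j,\Delta_j)\,\dg(h_j(z_j)-\hat h_j)$. By \eqref{small} and \eqref{incr}, we
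have $\|D_i\|\le Ce^{2L_i}$, and the last factor has norm at most
$Ce^{16\pi\rho L_j}$. Differentiating any of these factors up to $r$ times
multiplies its bound by at most $C_rL_j^{C_r}$. Since
$\sum_{i<j}2L_i\le4\rho^aL_j$, the Leibniz rule gives
\[
\|E_j\|_{C^r}\le C_r^{\,j}L_j^{C_r}\exp\big((4+16\pi)\rho^aL_j\big).
\]
Now $4+16\pi<60$ and $L_j$ grows geometrically, so the first estimate follows. The
inverse of a matrix in $\SL_2(\R)$ has the same entries up to order and sign, so
it obeys the same bound.

For the second estimate, note that
\[
A_{j+1}-A_j=B_j(\partial_\omega D_{j+1})D_{j+1}^{-1}B_j^{-1},
\]
and that $\dg(h)\mathsf e_\pm\dg(-h)=e^{\pm2h}\mathsf e_\pm$. By \eqref{kick},
\[
A_{j+1}-A_j=\nu_j\sum_{i=1}^4\psi_i'(s_{j+1})\,b_i(\Delta_{j+1})\,
e^{-2(-1)^i\hat h_j}\,E_j\mathsf e_{(i)}E_j^{-1}.
\]
We have $\hat h_j=h_j(s_{j+1})$. Where $\psi_i'(s_{j+1})\ne0$, the exponential is
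therefore at most $e^{-\sqrt3L_j}$ by \eqref{sign}. By \eqref{incr},
$|b_i(\Delta_{j+1})|\le\exp(4\pi\rho^{1-a}L_j)$. Differentiating these scalar
factors again costs only a power of $L_j$. Thus
\[
\|A_{j+1}-A_j\|_{C^r}\le
C_rL_j^{C_r}\exp\big((-\sqrt3+2\eps+4\pi\rho^{1-a})L_j\big).
\]
By \eqref{small}, this is at most $e^{-L_j}$ for large $j$.
\end{proof}

Consequently $A=\lim_jA_j$ is a $C^\infty$ map from $\T^2$ to
$\mathfrak{sl}_2(\R)$. Let $\mathsf g_t(x)$ be the solution of
\[
\partial_t\mathsf g_t(x)=A(x+t\omega)\mathsf g_t(x),\qquad \mathsf g_0(x)=\mathrm{Id}.
\]
The solution of the same equation with $A_j$ in place of $A$ is
\begin{equation}\label{expl}
\begin{split}
\mathsf g^j_t(x)&=B_j(x+t\omega)B_j(x)^{-1}\\
&=E_j(x+t\omega)\,\dg\big(\hat h_j(x+t\omega)-\hat h_j(x)\big)\,E_j(x)^{-1}.
\end{split}
\end{equation}

\subsection{Growth estimates}
Put $\tau_j=\rho^{a/2}/\nu_j$, so that $L_j$ is a constant multiple of $\tau_j^a$.

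\begin{lem}\label{close}
For all large $j$, all $x\in\T^2$, $0\le t\le\tau_j$ and $w\in\R^2\setminus\{0\}$,
\[
\|\mathsf g^j_t(x)\|\le e^{L_j/10},\qquad
\frac12\le\frac{\|\mathsf g_t(x)w\|}{\|\mathsf g_t^j(x)w\|}\le2 .
\]
\end{lem}

\begin{proof}
The argument of $\dg$ in \eqref{expl} has modulus at most $4\pi\rho^{a/2}L_j$. The
first bound thus follows from Lemma \ref{smooth} and \eqref{small}.

The matrix $U_t=(\mathsf g^j_t)^{-1}\mathsf g_t$ solves a linear equation with
coefficient $(\mathsf g^j_t)^{-1}(A-A_j)\mathsf g^j_t$, whose norm is at most
$2e^{-4L_j/5}$. Since $\tau_j$ is polynomial in $L_j$, Gronwall's inequality gives
$\|U_t-\mathrm{Id}\|\le e^{-L_j/2}$ for large $j$. Therefore
\[
\|\mathsf g_tw-\mathsf g_t^jw\|\le e^{-2L_j/5}\|w\|
\le e^{-3L_j/10}\|\mathsf g_t^jw\| .\qedhere
\]
\end{proof}

For large $t$, apply the lemma with the least $j$ such that $\tau_j\ge t$. Then
$L_j\le Ct^a$, and we obtain
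\begin{equation}\label{up}
\log\|\mathsf g_t(x)\|\le C(1+t)^a\qquad(t\ge0).
\end{equation}

We shall also use the following observation. Suppose that
$|\cos4\pi\vartheta_j(x)|\ge1/\sqrt2$. By \eqref{small}, the modulus of this cosine
stays above $1/2$ along the flow up to time $\tau_j$. Hence
\begin{equation}\label{lin}
|\hat h_j(x+t\omega)-\hat h_j(x)|\ge2\pi\nu_jL_j\,t\qquad(0\le t\le\tau_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $N=4p$. Let $g_t(x)\in\SL_N(\R)$ be the block diagonal matrix formed by the
$2p$ cocycles $\mathsf g_t(x)$ that correspond to the pairs $(o,\beta)$, and put
$g=g_1$. Then $F$ is the time-one map of the $C^\infty$ flow
\begin{equation}\label{flow}
F^t(x,y)=(x+t\omega,\,g_t(x)y),
\end{equation}
which preserves $\mu$.

\medskip
\noindent{\bf Step 1. Verification of (A1).}
The upper bound follows from \eqref{up}. For the lower bound, fix $x$ and a large
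$t$. As $o$ and $j$ vary, the numbers $\tau_j$ run through a geometric sequence
with ratio $1/\gamma$. Choose $o$ and $j$ with $\gamma\tau_j\le t\le\tau_j$. Then
choose $\beta\in\{0,\frac18\}$ such that $|\cos4\pi\vartheta_j(x)|\ge1/\sqrt2$.
For this block, \eqref{expl}, \eqref{lin} and Lemmas \ref{smooth} and \ref{close}
give
\[
\log\|\mathsf g_t(x)\|\ge(2\pi\gamma\rho^{a/2}-2\eps)L_j-\log2
\ge\rho^{a/2}L_j\ge ct^a .
\]

\medskip
\noindent{\bf Step 2. Oscillation of a single vector.}
From now on $\mathsf g_t$ is the block with $(o,\beta)=(0,0)$. We claim that for
all $x$, all $w\ne0$ and all large $T$,
\begin{equation}\label{osc}
\operatorname*{osc}_{0\le t\le T}\ \log\|\mathsf g_t(x)w\|\ge cT^a ,
\end{equation}
where the oscillation is the maximum minus the minimum.

Take the largest $j$ with $2/\nu_j\le T$, so that $L_j\ge cT^a$. There is
$t_0\in[0,1/\nu_j]$ such that $x'=x+t_0\omega$ satisfies $\vartheta_j(x')=0$. Put
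$w'=E_j(x')^{-1}\mathsf g_{t_0}(x)w$ and
$h(t)=\hat h_j(x'+t\omega)-\hat h_j(x')$. By \eqref{expl} and Lemmas \ref{smooth}
and \ref{close},
\[
\big|\log\|\mathsf g_{t_0+t}(x)w\|-\log\|\dg(h(t))w'\|\big|\le\eps L_j+\log2
\qquad(0\le t\le\tau_j).
\]
By \eqref{lin}, the values $h(t)$ cover an interval of length at least
$6\rho^{a/2}L_j$. Up to an error of at most $\log\sqrt2$, we have
\[
\log\|\dg(h)w'\|=\max\big(h+\log|w_1'|,\ -h+\log|w_2'|\big).
\]
On any interval of values of $h$, the right side has oscillation at least half the
length of the interval. The left side of \eqref{osc} is therefore at least
$(3\rho^{a/2}-2\eps)L_j-C\ge\rho^{a/2}L_j$. This proves the claim.

\medskip
\noindent{\bf Step 3. Verification of (A2).}
Let $X$ equal $\mathsf e_+$ in the block $(0,0)$ and zero elsewhere. For
$\mathsf g\in\SL_2(\R)$ we have
$\|\mathsf g\mathsf e_+\mathsf g^{-1}\|=\|\mathsf g(1,0)\tr\|^2$. Thus
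$\chi_i=\chi(i)$, where $\chi(t)=2\log_2\|\mathsf g_t(x)(1,0)\tr\|$.

By the cocycle identity and \eqref{up},
\[
|\chi(t)-\chi(t')|\le C(1+|t-t'|)^a .
\]
By the cocycle identity and \eqref{osc}, for any $\ell\in\R$, every interval in
$[0,\infty)$ of large length $T$ contains a point $t$ with
$|\chi(t)-\ell|\ge cT^a$.

Fix a large integer $K$. Divide an interval of length $T=K^l$, $l\ge1$, into $K$
equal parts. On a part whose closure contains the point $t$ above,
\[
|\chi-\ell|\ge cT^a-C(2T/K)^a>1 .
\]
So at most $K-1$ of the parts meet the set $\{|\chi-\ell|\le1\}$. By induction on
$l$, at most $(K-1)^l$ of any $K^l$ consecutive nonnegative integers lie in this
set. This gives (A2) with $b=1-\log(K-1)/\log K$.
\end{proof}

\section{Application to flows and pathwise limit laws}

Let $F^t$ be the flow \eqref{flow}. It is smooth, preserves volume and has zero
topological entropy.

\begin{cor}
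For every $H\in C^\infty(M,\R^q)$ of zero mean, there is a coupling with a Brownian
motion $W$ such that, almost surely,
\[
\int_0^TH\circ F^t\rmd t=W(T)+O(T^{1/2-\delta})\qquad\text{as }T\to\infty .
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{crit} to the smooth observable $\int_0^1H\circ F^t\rmd t$.
Between consecutive integers the integral varies by $O(1)$, and $W$ varies by
$O(\sqrt{\log T})$ almost surely.
\end{proof}

The error in Theorem \ref{main} is $o(\sqrt{n/\log\log n})$. The classical laws for
Brownian motion therefore carry over to Birkhoff sums, as explained in \cite{PS}.

\begin{cor}
Let $F$ be as in Theorem \ref{main}, and let $H$ be a smooth real observable of
zero mean with variance $\sigma^2>0$. Then $H$ satisfies the functional CLT and
Strassen's functional law of the iterated logarithm. Moreover, $\mu$-almost
everywhere,
\[
\limsup_{n\to\infty}\frac{S_nH}{\sqrt{2n\log\log n}}=\sigma,\qquad
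\liminf_{n\to\infty}\sqrt{\frac{\log\log n}{n}}\,\max_{k\le n}|S_kH|
=\frac{\pi\sigma}{\sqrt8}.
\]
\end{cor}

\appendix
\section{Two coupling lemmas}

The first lemma combines the Skorokhod embedding of simple random walk with the
completion device of \cite{BO}. Its bound does not involve the dimension.

\begin{lem}\label{emb}
Let $\epsilon_1,\dots,\epsilon_L$ be independent fair signs, independent of a
$\sigma$-field $\cF_0$. Let $\mathbf f_\ell$ be bounded random vectors in $\R^d$
that are measurable with respect to
$\sigma(\cF_0,\epsilon_1,\dots,\epsilon_{\ell-1})$, and put
$\mathbf M=\sum_\ell\epsilon_\ell\mathbf f_\ell$. Let $V\succeq0$ be a
deterministic matrix and let $\Delta>0$.

On an extension of the probability space there are a vector
$Z\sim\mathcal N(0,V)$ and independent copies $T_\ell$ of the exit time of standard
Brownian motion from $(-1,1)$ with the following properties. The sequence
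$(T_\ell)$ is independent of the original variables. With
$Q=\sum_\ell T_\ell\mathbf f_\ell\mathbf f_\ell\tr$, we have for every coordinate
$k$ and every $u>0$
\[
\PP\big(\|Q-V\|\le\Delta,\ |\mathbf M_k-Z_k|>u\big)\le4e^{-u^2/(24\Delta)}.
\]
\end{lem}

\begin{proof}
Let $B$ be a standard real Brownian motion independent of $\cF_0$. Put
$\sigma_0=0$, and let $\sigma_\ell$ be the first time after $\sigma_{\ell-1}$ at
which $|B-B(\sigma_{\ell-1})|=1$. Realize the signs as
$\epsilon_\ell=B(\sigma_\ell)-B(\sigma_{\ell-1})$, and set
$T_\ell=\sigma_\ell-\sigma_{\ell-1}$. By symmetry and the strong Markov property,
the sequences $(T_\ell)$ and $(\epsilon_\ell)$ are independent.

Let $\mathbf f(t)=\mathbf f_\ell$ on $(\sigma_{\ell-1},\sigma_\ell]$, and define
\[
\mathbf M(t)=\int_0^t\mathbf f\rmd B,\qquad Q(t)=\int_0^t\mathbf f\mathbf f\tr\rmd t' .
\]
Then $\mathbf M(\sigma_L)=\mathbf M$ and $Q(\sigma_L)=Q$. Put
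$V'=V+2\Delta\,\mathrm{Id}$. Let $\tau$ be the first time at which $V'-Q(t)$ is
singular, with $\tau=\sigma_L$ if this does not happen earlier. Then
$V'-Q(\tau)\succeq0$. With an independent standard Gaussian vector $\zeta$, put
\[
Z'=\mathbf M(\tau)+(V'-Q(\tau))^{1/2}\zeta .
\]
For $\theta\in\R^d$, the process
$\exp\big(\mathrm i\,\theta\cdot\mathbf M(t\wedge\tau)+\frac12\theta\tr Q(t\wedge\tau)\theta\big)$
is a bounded martingale. Hence
$\E e^{\mathrm i\theta\cdot Z'}=e^{-\theta\tr V'\theta/2}$, that is,
$Z'\sim\mathcal N(0,V')$. On a further extension we can write
$Z'=Z+\sqrt{2\Delta}\,\zeta'$, with $Z\sim\mathcal N(0,V)$ and $\zeta'$ standard
Gaussian.

On the event $\{\|Q-V\|\le\Delta\}$ we have $\tau=\sigma_L$ and
$V'-Q\preceq3\Delta\,\mathrm{Id}$. On this event,
\[
\mathbf M-Z=\sqrt{2\Delta}\,\zeta'-(V'-Q)^{1/2}\zeta .
\]
Each coordinate of the first term is Gaussian with variance $2\Delta$. Given $Q$,
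each coordinate of the second is Gaussian with variance at most $3\Delta$. Apply
the Gaussian tail bound at level $u/2$ to both terms.
\end{proof}

The second lemma is an attainment result for couplings on an equivalence relation.
Results of this kind are known, see \cite{PR}; we include a short proof.

\begin{lem}\label{att}
Let $\mathcal E$ be a Borel equivalence relation on a Polish space, and let
$\nu_1,\nu_2$ be probability measures on that space. Suppose that for every
$\eps>0$ some coupling of $\nu_1$ and $\nu_2$ gives $\mathcal E$ mass at least
$1-\eps$. Then some coupling gives $\mathcal E$ full mass.
\end{lem}

\begin{proof}
We construct a measure $\pi$ on $\mathcal E$, with marginals at most $\nu_1$ and
$\nu_2$, by successive additions. Each addition has at least half the supremum of
the masses that could be added at that stage. The unused parts $\nu_1'$ and
$\nu_2'$ of the two marginals then have the same mass $c_0$. No nonzero measure on
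$\mathcal E$ has marginals dominated by $\nu_1'$ and $\nu_2'$. We show that
$c_0=0$.

Suppose that $c_0>0$, and take a coupling $\pi'$ with $\pi'(\mathcal E^c)<c_0$.
Disintegration gives sub-Markov kernels $K_1,K_2$, which move each point within its
equivalence class, such that
\[
\nu_1(\mathrm dx)K_1(x,\mathrm dy)=\pi'|_{\mathcal E}(\mathrm dx,\mathrm dy),\qquad
\nu_2(\mathrm dy)K_2(y,\mathrm dx)=\pi(\mathrm dx,\mathrm dy).
\]
Then $\nu_1K_1\le\nu_2$ and $\nu_2K_2=\nu_1-\nu_1'$. The function $\phi=1-K_21$ is
a density of $\nu_2'$ with respect to $\nu_2$.

Put $\mu_k=\nu_1'(K_1K_2)^k$. By induction, $\sum_{k\le n}\mu_k\le\nu_1$ for every
$n$. In particular the total mass of $\mu_k$ tends to zero. Summing the mass lost
at each step, we get
\[
c_0=\sum_{k\ge0}\int(1-K_11)\rmd\mu_k+\sum_{k\ge0}\int\phi\rmd(\mu_kK_1).
\]
The first sum is at most $\pi'(\mathcal E^c)<c_0$. So for some $k$ the measure
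\[
\nu_1'(\mathrm dx)\,\big((K_1K_2)^kK_1\big)(x,\mathrm dy)\,\phi(y)
\]
is nonzero. It is carried by $\mathcal E$. Its first marginal is at most $\nu_1'$,
and its second is at most $\phi\,\nu_2=\nu_2'$. This is a contradiction.
\end{proof}

\end{document}
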